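\documentclass[leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}{Claim}[Theorem]
\newtheorem{IntroTheorem}{Theorem}
\newtheorem{IntroCorollary}[IntroTheorem]{Corollary}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\dlog}{d\log}

\begin{document}

\title{A short proof of the Kobayashi--Ochiai theorem for log schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iwanari and Moriwaki extended the finiteness theorem of Kobayashi and
Ochiai to semistable varieties over a log point. We give a short proof
of their theorem, in every characteristic, which needs the underlying
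schemes only to be proper and reduced.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A complex variety of general type receives only finitely many dominant
rational maps from a given variety. This theorem of Kobayashi and Ochiai
\cite{KO} was carried over to separable maps in positive characteristic by
Martin-Deschamps and Lewin-M\'en\'egaux \cite{DM}, and to open varieties
in characteristic zero by Tsushima \cite{Tsushima}. Iwanari and Moriwaki
\cite{IM} proved a version for log structures on semistable varieties,
conjectured by Kato. More recently, Bartsch and Javanpeykar \cite{BJ}
treated orbifold pairs. The purpose of this paper is to give a short proof
of the main theorem of \cite{IM}, in the following more general form.

\begin{IntroTheorem}\label{thm:main}
Fix an algebraically closed field $k$ and a fine log structure $M_k$ on
$\Spec(k)$. Let $(X,M_X)$ and $(Y,M_Y)$ be fine log schemes, log smooth and
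integral over $(\Spec(k),M_k)$, with $X$ and $Y$ proper and reduced. Suppose
that $\det\Omega^1_{Y/k}(\log(M_Y/M_k))$ is big. Then only finitely many log
rational maps
\[
(\phi,h):(X,M_X)\dashrightarrow(Y,M_Y)
\]
over $(\Spec(k),M_k)$ satisfy both of the following conditions.
\begin{enumerate}
\item $(\phi,h)$ is a log morphism on a dense open set $U\subseteq X$ with
$\codim(X\setminus U)\geq2$.
\item $\phi$ maps each irreducible component of $X$ dominantly and separably
to an irreducible component of $Y$.
\end{enumerate}
\end{IntroTheorem}

Semistable varieties are reduced, so this contains \cite[Theorem~A]{IM}.
Since automorphisms satisfy (1) and (2), we also obtain:

\begin{IntroCorollary}
A log scheme $(Y,M_Y)$ as in Theorem~\ref{thm:main} has a finite automorphism
group over $(\Spec(k),M_k)$.
\end{IntroCorollary}

As in \cite{IM}, there are two things to show: that $\phi$ determines $h$,
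and that there are finitely many $\phi$. The first follows from the next
theorem. In it, $Y^\circ$ denotes the open set of points at which $M_Y$ is
generated by $M_k$ and $\OO_Y^\times$.

\begin{IntroTheorem}\label{thm:unique}
Let $(X,M_X)$ and $(Y,M_Y)$ be fine log schemes of finite type over
$(\Spec(k),M_k)$, the first being reduced, log smooth and integral.
A $k$-morphism $\phi:X\to Y$ such that $\phi^{-1}(Y^\circ)$ is dense in $X$
underlies at most one log morphism over $(\Spec(k),M_k)$.
\end{IntroTheorem}

For log smooth and integral semistable varieties this is the uniqueness
theorem of \cite{IM}, which Moriwaki \cite{Moriwaki} extended to noetherian
bases. Those proofs start by classifying the monoids that can occur, and
then treat the resulting cases. In \S\ref{sec:unique} we use instead only the
flatness of an arbitrary chart of the kind provided by Kato \cite{Kato}.

For the finiteness of the $\phi$, we keep the idea of \cite{KO} of recording
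a map by its action on pluricanonical forms, that is, by a finite matrix
with entries in $k$. In \cite{IM} and \cite{BJ} one goes on to study families
of rational maps and their degenerations, with the help of alterations. We
replace all of this by one valuation. If there were infinitely many maps,
there would be a ``generic'' one, defined over a larger field of constants,
with a transcendental matrix entry (\S\ref{sec:finite}). Choose a valuation
of the constants at which this entry has a pole, and take its Gauss extension.
Logarithmic derivatives have no pole at a Gauss valuation, and therefore
neither does the pull-back of a log pluricanonical form
(\S\ref{sec:bounded}). This is a contradiction.

Several of the ingredients have known sources. The density of $X^\circ$ is
known for log smooth saturated morphisms of fs log schemes; see \cite{Tsuji}
and \cite[Proposition~10.1]{Felten}. The estimate for a Gauss valuation is
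the non-archimedean lemma on the logarithmic derivative (cf.\ \cite{CY}), and
measuring pluriforms against logarithmic differentials at a valuation is the
idea behind Temkin's K\"ahler seminorm \cite{Temkin}. The generic map is
obtained from an ultrapower, in the manner of van den Dries and Schmidt
\cite{DS}. We prove what we need of these. Apart from standard commutative
algebra and algebraic geometry, we rely only on the foundational facts from
\cite{Kato} stated below.

\subsection*{Conventions and terminology}

\subsubsection*{\textup{1}}
Log structures are taken in the \'etale topology, and monoids are written
multiplicatively. The structure map of a log structure $M$ is $\alpha$, and
$\overline M=M/\OO^\times$. An \emph{ideal} of a monoid $M$ is a subset $I$,
possibly empty, with $IM\subseteq I$. All log schemes are fine and of finite
type over $(\Spec(k),M_k)$, and all log morphisms are over this base.

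Since $k^\times$ is divisible, $M_k^{gr}\to\overline M_k^{gr}$ splits. So we
may fix a decomposition $M_k=Q\times k^\times$, where $Q$ is finitely
generated, cancellative, and has no unit other than $1$. We put
$Q^+=Q\setminus\{1\}$. Elements of $Q$ are also regarded as sections of every
$M_X$. Thus $\alpha(q)=0$ for $q\in Q^+$.

\subsubsection*{\textup{2}}
We abbreviate $\Omega^1_{X/k}(\log(M_X/M_k))$ to $\Omega_X^{\log}$, and use
the following facts.
\begin{enumerate}
\item[(K1)] If $(X,M_X)$ is log smooth, then \'etale locally there is a chart
$P\to M_X$, with $P$ finitely generated and cancellative, and a compatible
homomorphism $Q\to P$, such that $X\to\Spec(k[P]/Q^+k[P])$ is \'etale
\cite[(3.5)]{Kato}.

\item[(K2)] $\Omega_X^{\log}$ is the quotient of
$\Omega^1_{X/k}\oplus(\OO_X\otimes M_X^{gr})$ by the relations
$d\alpha(a)=\alpha(a)\,\dlog a$ for $a\in M_X$ and $\dlog a=0$ for $a\in M_k$,
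where $\dlog a$ stands for $1\otimes a$. It is functorial for log morphisms,
and it is locally free of finite rank if $(X,M_X)$ is log smooth
\cite[(1.7), (3.10)]{Kato}. As a local ring is additively generated by its
units, the sections $\dlog a$ generate $\Omega_X^{\log}$ \'etale locally.

\item[(K3)] If $(X,M_X)$ is integral over the base, then every
$Q\to\overline M_{X,\bar x}$ is injective. Indeed, if $q$ and $q'$ have the
same image, the definition \cite[(4.1), (4.3)]{Kato} gives $q_1,q_2\in Q$
with $qq_1=q'q_2$ which divide $1$ in $\overline M_{X,\bar x}$. Then
$\alpha(q_i)\neq0$, so $q_1=q_2=1$.
\end{enumerate}

\subsubsection*{\textup{3}}
A line bundle $H$ on a proper reduced scheme $Y$ is \emph{big} if, for some
$m\geq1$, the global sections of $H^{\otimes m}$ generate it on a dense open
set and define a map birational onto its image. In particular, their ratios
generate the function field of each irreducible component of $Y$.

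\subsubsection*{\textup{4}}
A \emph{log rational map} is a log morphism defined on a dense open set.
We shall show that the maps of Theorem~\ref{thm:main} fall into finitely many
classes, in each of which any two agree wherever both are defined.

\section{Uniqueness of log morphisms}\label{sec:unique}

For a log scheme $(X,M_X)$, the set $X^\circ$ consists of the points $x$ at
which $Q\times\OO_{X,\bar x}^\times\to M_{X,\bar x}$ is surjective. It is open,
because surjectivity can be tested on the finitely many generators of a
chart. The local information we need is contained in one lemma.

\begin{Lemma}\label{lem:local}
Let $(X,M_X)$ be log smooth and $x\in X$. Put $M=M_{X,\bar x}$ and
$A=\OO_{X,\bar x}$.
\begin{enumerate}
\item Every $a\in M$ can be written $a=qa_0$ with $q\in Q$, $a_0\in M$ and
$\alpha(a_0)\neq0$.
\item If $a,b\in M$ and $\alpha(a)=\alpha(b)\neq0$, then $a=ub$ for some
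$u\in A^\times$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\theta:P\to M$ come from a chart as in (K1), so that
$M=\theta(P)A^\times$. For an ideal $I$ of $M$, let $I_P\subseteq k[P]$ be the
$k$-span of $\theta^{-1}(I)$. It is an ideal of $k[P]$, and it determines $I$.
As $k[P]$ is noetherian, the ideals of $M$ satisfy the ascending chain
condition.

\begin{Claim}
Let $I\supseteq Q^+M$ be an ideal of $M$. If $a\in M$ and
$\alpha(a)\in\alpha(I)A$, then $a\in I$.
\end{Claim}

We may assume that $a=\theta(p)$ with $p\in P$. Let $\pp\subset k[P]$ be the
inverse image of the maximal ideal of $A$. By (K1), $A$ is faithfully flat
over $(k[P]/Q^+k[P])_{\pp}$, so every ideal of the latter ring is contracted
from $A$. Since $I_P\supseteq Q^+k[P]$ and $I_PA=\alpha(I)A$, there is
$g\in k[P]\setminus\pp$ with $gp\in I_P$. Some monomial $p'$ occurring in $g$
lies outside $\pp$, and then $\theta(p')$ is a unit. As $P$ is cancellative,
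$p'p$ occurs in $gp$. Hence $\theta(p')a\in I$, which proves the claim.

(1) Choose a factorization $a=qa_0$ with $a_0M$ maximal. If $\alpha(a_0)=0$,
the claim for $I=Q^+M$ gives $a_0=q'a_1$ with $q'\in Q^+$. Since $q'$ is not
a unit of $M$, we have $a_1M\supsetneq a_0M$, contrary to the choice of $a_0$.

(2) The claim gives $a\in bM\cup Q^+M$, and $a\notin Q^+M$ because
$\alpha(a)\neq0$. So $b$ divides $a$. Likewise $a$ divides $b$, and (2)
follows by cancellation.
\end{proof}

\begin{Proposition}\label{prop:generic}
Let $(X,M_X)$ be reduced, log smooth and integral.
\begin{enumerate}
\item $X^\circ$ is dense. Over $X^\circ$ we have $M_X=Q\times\OO_X^\times$ and
$\Omega_X^{\log}=\Omega^1_{X/k}$, with $\dlog(qu)=du/u$. In particular, the
rank of $\Omega_X^{\log}$ along an irreducible component $X'$ is $\dim X'$.
\item Let $V\to X$ be \'etale. Two sections $a,b\in M_X(V)$ which agree on a
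dense open subset of $V$ are equal.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) At a generic point $x$ of $X$ the ring $\OO_{X,\bar x}$ is a field. So the
element $a_0$ in Lemma~\ref{lem:local}(1) is a unit, and $x\in X^\circ$. The
map $Q\times\OO_X^\times\to M_X$ is injective by (K3), hence bijective over
$X^\circ$. The rest follows from (K2).

(2) Fix a geometric point of $V$. We may replace $V$ by \'etale neighborhoods
of this point, as dense open sets have dense inverse images under \'etale
maps. By Lemma~\ref{lem:local}(1), we may thus write $a=qa_0$ and $b=q'b_0$,
where $q,q'\in Q$ and the germs of $\alpha(a_0)$ and $\alpha(b_0)$ are
nonzero. Let $V_0\subseteq V$ be a dense open set, lying over $X^\circ$, on
which $a=b$.

Since $V$ is reduced, $\alpha(a_0)$ is invertible at some point $z\in V_0$.
Reading the equality $a=b$ in $\overline M_{X,\bar z}=Q$, we see that $q'$
divides $q$ in $Q$. By symmetry $q$ divides $q'$, so $q=q'$. It follows that
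$a_0=b_0$ on $V_0$, and hence that $\alpha(a_0)=\alpha(b_0)$ on $V$. By
Lemma~\ref{lem:local}(2), after shrinking $V$ we have $a_0=ub_0$ with
$u\in\OO(V)^\times$. Now $u=1$ on $V_0$, so $u=1$ and $a=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $h,h':\phi^{-1}M_Y\to M_X$ define log morphisms over $\phi$. They agree on
$Q$ and on $\phi^{-1}\OO_Y^\times$, hence over the dense open set
$\phi^{-1}(Y^\circ)$. By Proposition~\ref{prop:generic}(2), $h(a)=h'(a)$ for
every local section $a$.
\end{proof}

\section{Bounded pluricanonical forms}\label{sec:bounded}

Let $L$ be a finitely generated field over $k$ of transcendence degree $n$,
and let $m\geq1$. An \emph{$m$-form} of $L$ is an element of the
one-dimensional $L$-vector space $(\bigwedge^n\Omega^1_{L/k})^{\otimes m}$.

Let $\sigma:L\to F$ be a $k$-embedding of fields, and let $D=(D_1,\dots,D_n)$
be $k$-derivations of $F$. For an $m$-form $s$, let $J_D(\sigma,s)\in F$ be the
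value of $\sigma^*s$ on $(D_1\wedge\dots\wedge D_n)^{\otimes m}$. Explicitly,
\begin{equation}\label{eq:J}
J_D\bigl(\sigma,\ f\,(dy_1\wedge\dots\wedge dy_n)^{\otimes m}\bigr)
=\sigma(f)\,\det\bigl(D_i\sigma(y_j)\bigr)^m .
\end{equation}
In particular,
\begin{equation}\label{eq:ratio}
\sigma(s/s')=J_D(\sigma,s)/J_D(\sigma,s')
\qquad\text{if }J_D(\sigma,s')\neq0 .
\end{equation}

We call $s$ \emph{bounded} if $v(J_D(\sigma,s))\geq0$ for all $F$, $\sigma$,
$D$ as above and every discrete valuation $v$ of $F$, trivial on $k$, such that
\begin{equation}\label{eq:log}
v(D_ig/g)\geq0\qquad\text{for all }g\in F^\times\text{ and all }i .
\end{equation}

\begin{Proposition}\label{prop:bounded}
Let $(Y,M_Y)$ be proper, reduced, log smooth and integral. Let $\eta$ be the
generic point of an irreducible component of $Y$, and put $L=\OO_{Y,\eta}$.
For every $s\in H^0(Y,(\det\Omega_Y^{\log})^{\otimes m})$, the germ $s_\eta$ is
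a bounded $m$-form of $L$.
\end{Proposition}

\begin{proof}
The germ is an $m$-form by Proposition~\ref{prop:generic}(1). Let $F$,
$\sigma$, $D$, $v$ satisfy \eqref{eq:log}, and let $R$ be the valuation ring,
with uniformizer $\pi$. Since $Y$ is proper, $\sigma$ extends to a morphism
$\Spec(R)\to Y$. Let $y$ be the image of the closed point. It is a
specialization of $\eta$, so $\Omega_Y^{\log}$ has rank $n$ at $y$. By (K2), on
some \'etale neighborhood $V$ of $y$ we have
\[
s=f\,(\dlog a_1\wedge\dots\wedge\dlog a_n)^{\otimes m},
\qquad f\in\OO(V),\quad a_j\in M_Y(V).
\]

Let $R'$ be the local ring of $V\times_Y\Spec(R)$ at a point over the closed
point of $\Spec(R)$, and let $F'$ be its fraction field. Being a localization
of an \'etale $R$-algebra, $R'$ is a discrete valuation ring with uniformizer
$\pi$. Each $D_i$ preserves $R$ by \eqref{eq:log}, so it extends to a
derivation of $R'$, and then of $F'$. Writing $g\in F'^\times$ as $u\pi^e$ with
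$u\in R'^\times$, we get
\[
D_ig/g=D_iu/u+e\,D_i\pi/\pi\in R' .
\]

The generic point of $\Spec(R')$ maps to a point $\eta'\in V$ over $\eta$. This
gives an extension $\sigma':L'\to F'$ of $\sigma$ to the finite separable
extension $L'=\OO_{V,\eta'}$ of $L$, and $\sigma'(f)\in R'$. By
Proposition~\ref{prop:generic}(1), at $\eta'$ we have $\dlog a_j=du_j/u_j$ for
some $u_j\in L'^\times$. Formula \eqref{eq:J} shows that $J_D(\sigma,s_\eta)$
may be computed using $\sigma'$, and that
\[
J_D(\sigma,s_\eta)=\sigma'(f)\,
\det\left(\frac{D_i\sigma'(u_j)}{\sigma'(u_j)}\right)^{m}\in R'\cap F=R .
\qedhere
\]
\end{proof}

\section{Finiteness of field embeddings}\label{sec:finite}

We keep the field $L$ of \S\ref{sec:bounded}. The following theorem involves
no geometry.

\begin{Theorem}\label{thm:fields}
Let $s_0,\dots,s_N$ be nonzero bounded $m$-forms of $L$ whose ratios $s_i/s_0$
generate $L$ over $k$. Let $K$ be an extension field of $k$, let
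$D=(D_1,\dots,D_n)$ be $k$-derivations of $K$, and let $W\subseteq K$ be a
finite-dimensional $k$-subspace. Then the set $S$ of $k$-embeddings
$\sigma:L\to K$ such that
\[
J_D(\sigma,s_i)\in W\setminus\{0\}\qquad(i=0,\dots,N)
\]
is finite.
\end{Theorem}

\begin{proof}
Choose a basis $w_1,\dots,w_r$ of $W$, and define functions $c_{ij}:S\to k$ by
\[
J_D(\sigma,s_i)=\sum_j c_{ij}(\sigma)\,w_j .
\]
By \eqref{eq:ratio}, the values $c_{ij}(\sigma)$ determine $\sigma$. Suppose
that $S$ is infinite. Then one of these functions, say $c=c_{i_0j_0}$, takes
infinitely many values. The first step is to produce a single embedding for
which this coefficient is transcendental.

\begin{Claim}
There are a field $E$ over $k$, generated by elements $\bar c_{ij}$ with
$\bar c=\bar c_{i_0j_0}$ transcendental over $k$, and a $k$-embedding $\tau$ of
$L$ into the fraction field $F$ of $E\otimes_kK$, such that
\begin{equation}\label{eq:generic}
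J_D(\tau,s_i)=\sum_j\bar c_{ij}\,w_j\qquad(i=0,\dots,N).
\end{equation}
Here the derivations $D_l$ are extended $E$-linearly to $F$.
\end{Claim}

Consider the ring $K^S$ of all functions $S\to K$. It contains $K$ as the
constant functions. The $D_l$ act on it through the values, and they kill the
subring $k^S$. No nonzero polynomial over $k$ vanishes at $c$, so there is a
prime ideal $\pp$ of $K^S$ with $\pp\cap k[c]=0$. Observe that
\begin{itemize}
\item[$(*)$] if $f\in\pp$, and $g\in K^S$ vanishes wherever $f$ does, then
$g\in\pp$,
\end{itemize}
because $g$ is then a multiple of $f$. In particular $D_l\pp\subseteq\pp$, so
the $D_l$ act on the fraction field $F_0$ of $K^S/\pp$. Let
$\bar c_{ij}\in F_0$ be the image of $c_{ij}$, and put $E=k(\bar c_{ij})$. The
$D_l$ kill $E$, and $\bar c$ is transcendental over $k$.

Suppose that $\sum e_\lambda z_\lambda\in\pp$, where $e_\lambda\in k^S$ and the
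$z_\lambda\in K$ are linearly independent over $k$. Each $e_\lambda$ vanishes
wherever the sum does, so $e_\lambda\in\pp$ by $(*)$. Clearing denominators, we
conclude that $E\otimes_kK\to F_0$ is injective. Thus $F$ is a subfield of
$F_0$.

Define $\tau:L\to K^S\to F_0$ by $y\mapsto(\sigma(y))_{\sigma\in S}$. By
\eqref{eq:J}, $J_D(\tau,s_i)$ is the image of the function
$\sigma\mapsto J_D(\sigma,s_i)$, which gives \eqref{eq:generic}. This function
vanishes nowhere, so it is a unit of $K^S$ and its image is nonzero. Now
\eqref{eq:ratio} and \eqref{eq:generic} give $\tau(s_i/s_0)\in F$ for all $i$.
Hence $\tau(L)\subseteq F$, and the claim is proved.

\medskip
The field $E$ is finite over $E_0(\bar c)$ for some field $E_0\supseteq k$ over
which $\bar c$ is transcendental. Extending the valuation $-\deg_{\bar c}$, we
obtain a discrete valuation $v$ of $E$, trivial on $k$, with $v(\bar c)<0$.
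Let $\kappa$ be its residue field. Complete $w_1,\dots,w_r$ to a $k$-basis
$(w_\lambda)$ of $K$, and define $v$ on $E\otimes_kK$ by
\[
v\Bigl(\sum_\lambda e_\lambda w_\lambda\Bigr)=\min_\lambda v(e_\lambda)
\qquad(e_\lambda\in E).
\]
Since $k$ is algebraically closed, $\kappa\otimes_kK$ is a domain. So a product
of two elements of value $0$ has value $0$, and scaling by $E^\times$ shows that
$v(gg')=v(g)+v(g')$ in general. Thus $v$ extends to a discrete valuation of
$F$, the Gauss valuation, which is trivial on $K$.

For $g=\sum e_\lambda w_\lambda$ we have $D_lg=\sum e_\lambda D_lw_\lambda$ with
$D_lw_\lambda\in K$, so $v(D_lg)\geq v(g)$. The logarithmic derivative of a
quotient is the difference of the logarithmic derivatives, so \eqref{eq:log}
holds on all of $F^\times$. Since $s_{i_0}$ is bounded, \eqref{eq:generic} gives
\[
0\leq v\bigl(J_D(\tau,s_{i_0})\bigr)=\min_jv(\bar c_{i_0j})\leq v(\bar c)<0,
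\]
which is absurd.
\end{proof}

\section{The proof of the main theorem}

We now prove Theorem~\ref{thm:main}. Fix irreducible components $X'$ of $X$ and
$Y'$ of $Y$, with function fields $K$ and $L$, and put $n=\dim Y'$. Let $S$ be
the set of embeddings $\sigma:L\to K$ induced by those maps $(\phi,h)$ of the
theorem which send $X'$ dominantly to $Y'$. We first show that $S$ is finite.

By bigness, there are $m\geq1$ and global sections $s_0,\dots,s_N$ of
$(\det\Omega_Y^{\log})^{\otimes m}$, nonzero at the generic point of $Y'$, whose
ratios generate $L$. Their germs at that point, again denoted by $s_i$, are
bounded $m$-forms by Proposition~\ref{prop:bounded}.

Let $\nu:\widetilde X\to X'\subseteq X$ be the normalization of $X'$, and put
\[
\mathcal E=\Bigl(\bigwedge\nolimits^n\nu^*\Omega_X^{\log}\Bigr)^{\otimes m}.
\]
This is a vector bundle on a proper variety, so $H^0(\widetilde X,\mathcal E)$
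has finite dimension. By Proposition~\ref{prop:generic}(1), it is a subspace of
$(\bigwedge^n\Omega^1_{K/k})^{\otimes m}$. The same proposition shows that
irreducible components of $X$ which meet have the same dimension. Hence, if $U$
is as in condition (1), the complement of $\nu^{-1}(U)$ in $\widetilde X$ has
codimension at least two.

Let $\sigma\in S$ come from a log morphism $(\phi,h)$ on $U$. Then $\phi\circ\nu$
maps $\nu^{-1}(U)$ into $Y'$, along which $\Omega_Y^{\log}$ has rank $n$. So the
homomorphism $\phi^*\Omega_Y^{\log}\to\Omega_X^{\log}|_U$ takes $s_i$ to a
section of $\mathcal E$ over $\nu^{-1}(U)$, with generic value $\sigma^*s_i$. As
$\widetilde X$ is normal, this section extends, and we get
\[
\sigma^*s_i\in H^0(\widetilde X,\mathcal E)
\qquad(\sigma\in S,\ i=0,\dots,N).
\]

Fix a $K$-basis of the space of $k$-derivations of $K$. For each of the finitely
many $n$-tuples $D$ taken from this basis, let $W_D\subseteq K$ be the
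finite-dimensional $k$-space obtained by evaluating
$H^0(\widetilde X,\mathcal E)$ on $(D_1\wedge\dots\wedge D_n)^{\otimes m}$. Then
$J_D(\sigma,s_i)\in W_D$ for all $\sigma\in S$ and all $i$. Since $K$ is
separable over $\sigma(L)$, the map
$K\otimes_L\Omega^1_{L/k}\to\Omega^1_{K/k}$ is injective
\cite[Theorem~26.6]{Matsumura}. Thus for each $\sigma\in S$ there is one of these
tuples $D$ for which the determinant in \eqref{eq:J} is nonzero, where
$y_1,\dots,y_n$ is a separating transcendence basis of $L$. For this $D$ we have
$J_D(\sigma,s_i)\in W_D\setminus\{0\}$ for all $i$. By
Theorem~\ref{thm:fields}, each $D$ accounts for finitely many $\sigma$. Hence $S$
is finite.

There are finitely many pairs $(X',Y')$, and a rational map on $X$ is determined
by its restrictions to the components. So only finitely many rational maps
$\phi$ occur.

Finally, let $(\phi,h)$ on $U$ and $(\phi',h')$ on $U'$ be maps of the theorem
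with the same underlying rational map. As $X$ is reduced and $Y$ is separated,
$\phi=\phi'$ on $U\cap U'$. By condition (2), this morphism sends generic points
to generic points of $Y$, and these lie in $Y^\circ$ by
Proposition~\ref{prop:generic}(1). Theorem~\ref{thm:unique} therefore gives
$h=h'$ on $U\cap U'$. \qed

\end{document}
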